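\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

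\begin{document}

\title[Topological and fiberwise amenability]{A fiberwise characterization of topological amenability for \'{e}tale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological amenability, Fiberwise amenability, Almost finiteness, \'{E}tale groupoids}
\subjclass[2020]{22A22, 37A20, 37B05, 46L35, 51F30}

\begin{abstract}
We characterize topological amenability of \'{e}tale groupoids in terms of the fiberwise amenability of Ma and Wu. A \emph{piece} of a groupoid $\CG$ is an \'{e}tale groupoid that maps to $\CG$ injectively on each fiber. For $\sigma$-compact $\CG$ with compact unit space, we show that $\CG$ is topologically amenable if and only if every piece with an invariant probability measure is fiberwise amenable. In the second countable case this happens if and only if every minimal principal piece on the Cantor set is almost finite or purely infinite, which gives a converse to the dichotomy of Elek and Tim\'{a}r. As an application, we prove that fiberwise supramenable groupoids are topologically amenable, answering a question of Liu, Ma and Wu. Equivalently, every nonamenable \'{e}tale groupoid with compact unit space contains a binary tree in one of its fibers.
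\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A discrete group is amenable if and only if it has F\o lner sets, and if and only if all its actions on compact spaces preserve a probability measure. For \'{e}tale groupoids these conditions come apart. \emph{Topological amenability} \cite{ADR} is the analytic notion, equivalent to nuclearity of the reduced $C^*$-algebra. \emph{Fiberwise amenability}, introduced by Ma and Wu \cite{MW}, asks for F\o lner sets in the source fibers and depends only on their coarse geometry. Neither property implies the other. The action of a free group on its boundary is topologically amenable and has no F\o lner sets, while Elek's geometric groupoids are fiberwise amenable and not topologically amenable \cite[Example~5.23]{MW}. Likewise, fiberwise amenability produces an invariant probability measure \cite[Theorem~B]{MW}, but the converse fails.

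Ma and Wu proposed fiberwise amenability as the boundary between Matui's almost finite and purely infinite groupoids \cite{Matui12,Matui15}. Following the comparison theorem of Glasner and Liu for amenable groups \cite{GL}, this picture was confirmed for minimal principal ample groupoids by Elek and Tim\'{a}r \cite{ET}, and a closely related comparison theorem was proved by Liu, Ma and Wu \cite{LMW}. Both results assume topological amenability. Liu, Ma and Wu also obtained comparison from a purely geometric hypothesis, \emph{fiberwise supramenability}, which asks for F\o lner sets inside every subset of every fiber. They left open whether this hypothesis implies topological amenability \cite[Section~1]{LMW}. The implication was known under the stronger assumption of subexponential growth, by work of Austad and B\"{o}nicke \cite{AB}.

In this paper we show that topological amenability is exactly what the picture of Ma and Wu requires, provided the picture is asked to hold hereditarily. A \emph{piece} of an \'{e}tale groupoid $\CG$ is a $\sigma$-compact \'{e}tale groupoid with nonempty compact unit space, together with a continuous homomorphism into $\CG$ that is injective on each source fiber. The basic examples are the groupoids of actions of $\CG$ on compact spaces and their \'{e}tale subgroupoids. A \emph{Cantor piece} is a piece that is minimal, principal and second countable and whose unit space is a Cantor set.

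Our first result identifies topological amenability with the hereditary converse of \cite[Theorem~B]{MW}.

\begin{customthm}{A}[Theorem~\ref{thm:A}]
Let $\CG$ be a $\sigma$-compact \'{e}tale groupoid with a compact unit space. Then $\CG$ is topologically amenable if and only if every piece of $\CG$ with an invariant probability measure is fiberwise amenable.
\end{customthm}

The point is the ``if'' direction, since a nonamenable groupoid need not have any invariant measure. Nonamenability can even be witnessed by a minimal principal piece. This gives a converse to the theorem of Elek and Tim\'{a}r.

\begin{customthm}{B}[Theorem~\ref{thm:B}]
Let $\CG$ be a second countable \'{e}tale groupoid with a compact unit space. Then $\CG$ is topologically amenable if and only if every Cantor piece of $\CG$ is almost finite or purely infinite.
\end{customthm}

Next we answer the question of Liu, Ma and Wu. No countability, minimality, ampleness or assumption on the isotropy is needed.

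\begin{customthm}{C}[Theorem~\ref{thm:C}]
Every fiberwise supramenable \'{e}tale groupoid with a compact unit space is topologically amenable.
\end{customthm}

Thus the groupoids covered by \cite[Theorem~A]{LMW} are among those covered by \cite[Theorem~B]{LMW}, and their $C^*$-algebras are nuclear. In the minimal principal second countable Cantor case they are almost finite, with classifiable $C^*$-algebras (Corollary~\ref{cor:classifiable}). Fiberwise supramenability is in fact the case of Theorems~A and~B in which the paradoxical alternative never occurs.

\begin{customthm}{D}[Theorem~\ref{thm:D}]
For a $\sigma$-compact \'{e}tale groupoid $\CG$ with a compact unit space, the following are equivalent.
\begin{enumerate}
\item $\CG$ is fiberwise supramenable.
\item Every piece of $\CG$ is fiberwise amenable.
\item Every piece of $\CG$ has an invariant probability measure.
\item No source fiber of $\CG$ contains a binary tree.
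\end{enumerate}
If $\CG$ is second countable, they are also equivalent to:
\begin{enumerate}[resume]
\item Every Cantor piece of $\CG$ is almost finite.
\end{enumerate}
\end{customthm}

In particular, $\CG$ is topologically amenable as soon as each fiber embeds coarsely into a supramenable group. The embeddings need not be equivariant, measurable or uniform (Corollary~\ref{cor:coarse}).

The proofs have a measured part and a topological part. The measured part adapts known ideas to groupoids with isotropy. For equivalence relations, the link between amenability and isoperimetry on subsets of positive measure is due to Connes, Feldman and Weiss \cite{CFW} and Kaimanovich \cite{Kai}. Pruning an invariant random graph to an expanding core is an idea of Benjamini, Lyons and Schramm \cite{BLS}. We remove the Radon--Nikodym cocycle with Maharam's extension \cite{Mah}, and Elek treats weights in a similar spirit in \cite{Elek1}. The topological part turns the resulting measured object into a minimal piece. Minimal models of free measure preserving group actions were constructed by Weiss \cite{Weiss} and Elek \cite{Elek2}. Here the model must also map continuously into a given groupoid, which may be far from minimal. We achieve this by discarding a set of small measure along a nested sequence of finite equivalence relations. For groups, the equivalence of (1) and (4) in Theorem~D is due to Kellerhals, Monod and R\o rdam \cite{KMR}, and our proof of (4)$\Rightarrow$(1) is the usual argument with Hall's theorem.

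Section~\ref{sec:prelim} contains definitions and two standard facts about amenability. Section~\ref{sec:pieces} introduces pieces and shows how to build them from measured actions. In Section~\ref{sec:expansion} we find a measure preserving expanding object over every nonamenable groupoid, and in Section~\ref{sec:minimal} we make it minimal. The main theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
All \'{e}tale groupoids are locally compact and Hausdorff and have a nonempty compact unit space. We write $X=\CG^{(0)}$ and $\CG_u=s^{-1}(u)$. If $U$ is a bisection and $u\in s(U)$, then $Uu$ denotes the arrow in $U$ with source $u$. A \emph{control set} is a compact set $K=K^{-1}$ containing $X$. Its \emph{degree} $\deg K=\sup_u|K\cap\CG_u|$ is finite. An \emph{invariant probability measure} is a Radon probability measure $\mu$ on $X$ with $\mu(r(B))=\mu(s(B))$ for all Borel bisections $B$.
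\end{notation}

A \emph{mean} on $\CG$ is a function $m\colon\CG\to[0,1]$ with $\sum_{x\in\CG_u}m(x)=1$ for all $u\in X$. Its defect is
\[
\Delta_m(\gamma)=\sum_{x\in\CG_{r(\gamma)}}|m(x)-m(x\gamma)|\qquad(\gamma\in\CG).
\]
If $m\in C_c(\CG)$, then $\Delta_m$ is continuous.

\begin{defn}\label{def:amenable}
Let $\CG$ be an \'{e}tale groupoid.
\begin{enumerate}
\item $\CG$ is \emph{topologically amenable} if for each control set $K$ and $\eps>0$ there is a mean $m\in C_c(\CG)$ with $\Delta_m<\eps$ on $K$; see \cite[Section~5.6]{BO}.
\item $\CG$ is \emph{fiberwise amenable} if for each control set $K$ and $\eps>0$ there is a nonempty finite set $F$ in some source fiber with $|KF|\le(1+\eps)|F|$; see \cite[Definition~5.4 and Proposition~5.5]{MW}.
\item $\CG$ is \emph{fiberwise supramenable} if for each control set $K$, each $\eps>0$ and each nonempty subset $E$ of a source fiber, there is a nonempty finite set $F\subseteq E$ with $|KF\cap E|\le(1+\eps)|F|$; see \cite[Definition~3.1]{LMW}.
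\end{enumerate}
\end{defn}

An ample groupoid $\CG$ is \emph{almost finite} \cite{Matui12} if for each compact set $K$ and $\eps>0$ there is a compact open principal subgroupoid $\CE\supseteq X$ with $|K\CE u|<(1+\eps)|\CE u|$ for all $u\in X$. It is \emph{purely infinite} \cite{Matui15} if each clopen subset of $X$ is the source of two compact open bisections with disjoint ranges inside that subset. Almost finite groupoids have invariant probability measures, and purely infinite ones do not. We quote two results.

\begin{thm}[{\cite[Theorem~B]{MW}}]\label{thm:MW}
A fiberwise amenable $\sigma$-compact \'{e}tale groupoid has an invariant probability measure.
\end{thm}

\begin{thm}[{\cite[Theorem~1]{ET}}]\label{thm:ET}
Let $\CG$ be a second countable, minimal, principal, topologically amenable \'{e}tale groupoid on a Cantor set. If $\CG$ has an invariant probability measure, then it is almost finite. Otherwise it is purely infinite.
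\end{thm}

The next lemma is the familiar passage from measurable to continuous means; compare \cite[Section~3.3]{ADR} and \cite{Ren}. We include a proof because our groupoids need not be second countable. For a finite Radon measure $\mu$ on $X$, let $\tilde\mu$ be the Radon measure on $\CG$ given by $\tilde\mu(B)=\int|B\cap\CG_u|\,d\mu(u)$.

\begin{lem}\label{lem:criterion}
Suppose that a $\sigma$-compact \'{e}tale groupoid $\CG$ is not topologically amenable. Then there are a control set $K$, a Radon probability measure $\nu$ on $K$ and $\eps>0$ such that $\int\Delta_m\,d\nu\ge\eps$ for every Borel mean $m$.
\end{lem}

\begin{proof}
Choose $K$ and $\eps$ for which Definition~\ref{def:amenable}(1) fails. Since $\Delta_m$ is convex in $m$, the functions in $C(K,\mathbb{R})$ that dominate $\Delta_m$ for some mean $m\in C_c(\CG)$ form a convex set. It is disjoint from the open convex set $\{f:f<\eps\}$. The Hahn--Banach theorem gives a Radon probability measure $\nu$ on $K$ with $\int\Delta_m\,d\nu\ge\eps$ for all means $m\in C_c(\CG)$.

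Now let $m$ be a Borel mean and put $\mu=s_*\nu+r_*\nu$. Approximate $m$ in $L^1(\tilde\mu)$ by some $m'\in C_c(\CG)_+$. Let $S(u)=\sum_{x\in\CG_u}m'(x)$ and
\[
m''=\frac{m'}{\max\{1,S\circ s\}}+\max\{0,1-S\circ s\}\,1_X .
\]
Then $m''$ is a mean in $C_c(\CG)$. Its $\ell^1$-distance to $m'$ on $\CG_u$ is $|S(u)-1|$, which is at most the $\ell^1$-distance between $m'$ and $m$ on $\CG_u$. Therefore
\[
\eps\le\int\Delta_{m''}\,d\nu\le\int\Delta_m\,d\nu+2\|m-m'\|_{L^1(\tilde\mu)},
\]
and the last term can be made arbitrarily small.
\end{proof}

We also need the usual level set argument.

\begin{prop}\label{prop:namioka}
A topologically amenable $\sigma$-compact \'{e}tale groupoid with an invariant probability measure is fiberwise amenable.
\end{prop}

\begin{proof}
Let $\mu$ be invariant, so that $\tilde\mu$ is preserved by inversion. Given $K$ and $\eps$, take a mean $m\in C_c(\CG)$ with $\Delta_m<\eps/\deg K$ on $K$. For $t>0$ put $F_{u,t}=\{x\in\CG_u:m(x^{-1})>t\}$. Then $\iint|F_{u,t}|\,dt\,d\mu(u)=1$, whereas
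\begin{align*}
\iint|KF_{u,t}\setminus F_{u,t}|\,dt\,d\mu(u)
&\le\int\sum_{\gamma\in K\cap\CG_{r(x)}}|m(x^{-1})-m(x^{-1}\gamma^{-1})|\,d\tilde\mu(x)\\
&=\int\sum_{\gamma\in K\cap\CG_u}\Delta_m(\gamma^{-1})\,d\mu(u)<\eps .
\end{align*}
Hence $|KF_{u,t}\setminus F_{u,t}|<\eps|F_{u,t}|$ for some $u$ and $t$.
\end{proof}

\section{Pieces of \'{e}tale groupoids}\label{sec:pieces}

In this section $\CG$ is a $\sigma$-compact \'{e}tale groupoid.

\begin{defn}
A \emph{piece} of $\CG$ is a $\sigma$-compact \'{e}tale groupoid $\CH$ with a continuous homomorphism $\pi\colon\CH\to\CG$ that is injective on every source fiber of $\CH$. It is a \emph{Cantor piece} if $\CH$ is minimal, principal and second countable and $\CH^{(0)}$ is a Cantor set.
\end{defn}

\begin{prop}\label{prop:hereditary}
Every piece of a topologically amenable groupoid is topologically amenable.
\end{prop}

\begin{proof}
Let $\pi\colon\CH\to\CG$ be a piece, let $L\subseteq\CH$ be a control set and let $\eps>0$. Choose a mean $m\in C_c(\CG)$ with $\Delta_m<\eps$ on $\pi(L)$, and cover its support by open bisections $U_1,\dots,U_N$.

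For $y\in\CH^{(0)}$ and $x\in\CG_{\pi(y)}$, the arrows $x\pi(h)^{-1}$ with $h\in\CH_y$ are distinct and have the same range. So each $U_n$ contains at most one of them. Let $h(y,x)\in\CH_y$ be the element for which $x\pi(h(y,x))^{-1}$ lies in $U_n$ with $n$ least possible. This is defined at least when $m(x)\ne0$. For $k\in\CH$ and $x\in\CG_{\pi(r(k))}$ we have
\begin{equation}\label{eq:equivariant}
h(s(k),x\pi(k))=h(r(k),x)\,k,
\end{equation}
where one side is defined if and only if the other is.

Define $m'$ on $\CH_y$ as the image of $m|_{\CG_{\pi(y)}}$ under $h(y,\cdot)$. Then $m'$ is a mean on $\CH$. It is Borel, because for each $n$ the existence of $h\in\CH_y$ with $x\pi(h)^{-1}\in U_n$ is an open condition on $(y,x)$. By \eqref{eq:equivariant}, $\Delta_{m'}\le\Delta_m\circ\pi<\eps$ on $L$. Now apply Lemma~\ref{lem:criterion} to $\CH$.
\end{proof}

We will construct pieces from measurable data. A \emph{labeled action} of $\CG$ consists of a measurable space $Z$, a measurable map $p\colon Z\to X$, an action $(\gamma,z)\mapsto\gamma z$ defined when $s(\gamma)=p(z)$, and a measurable function $\ell\colon Z\to[0,1]$. We require that $z\mapsto Uz:=(Up(z))z$ is measurable for every open bisection $U$, and that $\gamma\mapsto\ell(\gamma z)$ is injective on $\CG_{p(z)}$ for every $z$. In particular the action is free.

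Let $Z_0\subseteq Z$ be measurable. A \emph{move} in $Z_0$ is a pair $\sigma=(U,A)$, where $U$ is an open bisection, $A=\dom\sigma\subseteq Z_0$ is measurable, $\overline{p(A)}\subseteq s(U)$ and $UA\subseteq Z_0$. We write $\sigma z=Uz$ for $z\in A$. Inverses and compositions of moves are moves. For a word $w$ in moves, $U_w$ denotes the product of their bisections.

Any control set $K$ can be partitioned into finitely many Borel sets $B_j$, each with closure in an open bisection $U_j$. The moves
\[
\bigl(U_j,\ \{z\in Z_0:p(z)\in s(B_j),\ U_jz\in Z_0\}\bigr)
\]
and their inverses will be called the \emph{$K$-moves}. They take $z\in Z_0$ to exactly the points of $Kz\cap Z_0$.

A finite measurable partition of $Z_0$ \emph{separates} a move $\sigma$ if $z$ and $\sigma z$ lie in different atoms whenever $\sigma z\ne z$. Such a partition always exists. Indeed, the graph of $\sigma$ has degree at most two. Color $z$ by the first rational interval that contains $\ell(z)$ and no label of a neighbor. This is a proper countable coloring, and recoloring its classes greedily, one at a time, leaves three colors.

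\begin{lem}[Model Lemma]\label{lem:model}
Let $\eta$ be a nonzero $\sigma$-finite measure on $Z_0$ that is preserved by all moves. Let $\CS$ be a countable set of moves in $Z_0$, closed under inverses. Let $\FB$ be a Boolean algebra of measurable subsets of $Z_0$, modulo null sets, such that
\begin{itemize}
\item $\sigma(A\cap\dom\sigma)\in\FB$ for all $A\in\FB$ and $\sigma\in\CS$, and
\item $f\circ p$ is a uniform limit of $\FB$-simple functions for every $f\in C(X)$.
\end{itemize}
Then there is an ample piece $\pi\colon\CH\to\CG$ whose unit space is the Stone space $Y$ of $\FB$, with the following properties.
\begin{enumerate}
\item Each word $w$ in $\CS$ gives a compact open bisection $[w]$ with source $\dom w$ that acts on $\FB$ as $w$ does. These bisections cover $\CH$, and $\pi([w]y)=U_w\pi(y)$.
\item For any two words, the clopen set $\{y:[w]y=[w']y\}$ corresponds to the measurable set $\{z:wz=w'z\}$.
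\item If $\eta$ is finite, then $\CH$ has an invariant probability measure.
\item If each word is separated by a partition in $\FB$, then $\CH$ is principal. If $\FB$ is countable, then $\CH$ is second countable.
\end{enumerate}
\end{lem}

\begin{proof}
We identify elements of $\FB$ with clopen subsets of $Y$. The map $f\mapsto f\circ p$ is a unital homomorphism $C(X)\to C(Y)$, so it is induced by a continuous map $\pi\colon Y\to X$. Urysohn's lemma gives two facts for $A\in\FB$. If $p(A)$ lies in a closed set, then $\pi(A)$ lies in that set. If $\pi(A)$ lies in an open set, then $p(z)$ lies in that set for almost every $z\in A$.

Each word $w$ induces a homeomorphism $y\mapsto wy$ between clopen subsets of $Y$. By the first fact, $\pi(\dom w)\subseteq s(U_w)$. Testing against continuous functions shows that $\pi(wy)=r(U_w\pi(y))$. Put
\[
[w]=\{(U_w\pi(y),y):y\in\dom w\},\qquad \CH=\bigcup_w\,[w]\subseteq\CG\times Y,
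\]
where the empty word is included and has bisection $X$. Each $[w]$ is compact and open in $\CH$, and projects homeomorphically onto $\dom w$.

The condition $U_wu=U_{w'}u$ and its negation both define open subsets of $s(U_w)\cap s(U_{w'})$, since $\CG$ is \'{e}tale and Hausdorff. So $\{y:[w]y=[w']y\}$ is clopen. The second fact above and freeness of the action give (2). In particular $w$ and $w'$ induce the same homeomorphism on this clopen set. Hence
\[
s(\gamma,y)=y,\qquad r(U_w\pi(y),y)=wy,\qquad(\gamma',r(\gamma,y))(\gamma,y)=(\gamma'\gamma,y)
\]
are well defined and make $\CH$ a $\sigma$-compact ample groupoid. The first projection is a continuous homomorphism that extends $\pi$ and is injective on source fibers. This proves (1).

A finite measure $\eta$ defines a Radon measure on $Y$ that is preserved by each $[w]$, which gives (3). If $[w]y$ is not a unit, then (2) applied to $w$ and the empty word shows that $y$ and $wy$ lie in different atoms of any partition in $\FB$ separating $w$. This proves the first part of (4), and the second is clear.
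\end{proof}

\section{Expansion in nonamenable groupoids}\label{sec:expansion}

\begin{thm}\label{thm:expansion}
Let $\CG$ be a $\sigma$-compact \'{e}tale groupoid that is not topologically amenable. Then there are a labeled action of $\CG$ on $Z$, a measurable set $Z_0\subseteq Z$, a probability measure on $Z_0$ preserved by all moves, a control set $K$ and $\delta>0$ such that
\begin{equation}\label{eq:expansion}
|KF\cap Z_0|>(1+\delta)|F|\quad\text{for every nonempty finite }F\subseteq Z_0 .
\end{equation}
If $\CG$ is second countable, then $Z$ is a standard Borel space.
\end{thm}

\begin{proof}
Take $K$, $\nu$ and $\eps$ from Lemma~\ref{lem:criterion}. Partition $\CG$ into precompact Borel bisections $B_0=X,B_1,B_2,\dots$.

\emph{Step 1: a measure preserving action.} Let $\mu_0=s_*\nu+r_*\nu$. Transport $\mu_0|_{s(B_n)}$ along $B_n$, add the resulting measures with weights $2^{-n}$, and normalize. This gives a probability measure $\mu\gg\mu_0$ whose null sets are preserved by all bisections. Let $D\colon\CG\to\mathbb{R}$ be a Borel function with $\mu(r(B))=\int_Be^D\,d\tilde\mu$ for all Borel bisections $B$. By the chain rule, there is an invariant conull Borel set $X_0$ such that $D$ is a cocycle on $\CG|_{X_0}$. Put
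\[
Z=\{(u,t,\xi):u\in X_0,\ t\in\mathbb{R},\ \xi\colon\CG_u\to[0,1]\text{ injective}\},
\]
with the measurable structure obtained by enumerating each $\CG_u$ along the $B_n$. Define
\[
p(u,t,\xi)=u,\qquad\ell(u,t,\xi)=\xi(u),\qquad
\gamma(u,t,\xi)=\bigl(r(\gamma),\,t-D(\gamma),\,\xi(\,\cdot\,\gamma)\bigr).
\]
This is a labeled action, since $\ell(\gamma(u,t,\xi))=\xi(\gamma)$. Every bisection preserves the measure $d\eta=d\mu(u)\,e^t\,dt\,d\xi$, where $d\xi$ is the product of Lebesgue measures. If $\CG$ is second countable, then $Z$ is standard.

\emph{Step 2: constants.} Choose $T\ge1$ with $\int\min\{2,|D|/T\}\,d\nu<\eps/2$. Since $\mu_0\ll\mu$, there is $\delta>0$ such that every Borel function $b\colon X\to[0,1]$ satisfies
\begin{equation}\label{eq:delta}
\int b\,d\mu\le\delta e^{2T}\quad\Longrightarrow\quad\int b\,d\mu_0<\eps/4 .
\end{equation}
Let $W_0=\{(u,t,\xi)\in Z:|t|\le T\}$. Then $\eta(W_0)\le e^T$.

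\emph{Step 3: pruning.} Consider pairs $(J,I)$, where $J$ is a finite set of indices and $I$ is an interval with rational endpoints. List them in a sequence in which each pair occurs infinitely often. We define $W_0\supseteq W_1\supseteq\cdots$ as follows. Let $(J,I)$ be the $n$-th pair, and put $B=\bigcup_{j\in J}B_j$. Call $z\in Z$ a \emph{root} if
\begin{itemize}
\item $\ell(z)\in I$, and $\ell(z')\notin I$ for all $z'\in B^{-1}K^2Bz$ other than $z$;
\item the set $F=Bz$ is nonempty, lies in $W_{n-1}$, and satisfies $|KF\cap W_{n-1}|\le(1+\delta)|F|$.
\end{itemize}
For each root, call $F$ a \emph{tile}, and call the points of $(KF\cap W_{n-1})\setminus F$ \emph{discarded}. Obtain $W_n$ by removing these tiles and discarded points from $W_{n-1}$.

By the first condition, the sets $KF$ belonging to different roots are disjoint. Integrating over the roots and using invariance of $\eta$, we see that the points discarded at step $n$ have measure at most $\delta$ times that of the tiles of step $n$. So the set of all discarded points has measure at most $\delta e^T$. Moreover,
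\begin{equation}\label{eq:same}
\text{if $z$ and $z'\in Kz$ both lie in tiles, then they lie in the same tile.}
\end{equation}
Indeed, let $F$ be the earlier of the two tiles. All remaining points of $KF$ are removed together with $F$, and no other tile of that step meets $KF$.

Let $Z_0=\bigcap_nW_n$. We claim that it satisfies \eqref{eq:expansion}. Otherwise there is a counterexample $F$ inside a single orbit. Since $KF$ is finite, $|KF\cap W_n|\le(1+\delta)|F|$ for all large $n$. Fix $z\in F$. There is $J$ with $F=Bz$, and there is $I$ for which the first condition holds at $z$. At a late occurrence of $(J,I)$ the set $F$ is removed, which is a contradiction.

\emph{Step 4: $Z_0$ is not null.} Suppose that $\eta(Z_0)=0$. Call a point of $W_0$ \emph{bad} if it lies in no tile. The bad points then have measure at most $\delta e^T$. For $z\in W_0$ define a probability vector $m_z$ on $\CG_{p(z)}$. If $z$ lies in the tile $F$, then $m_z$ is uniform on $\{x:xz\in F\}$. If $z$ is bad, then $m_z$ is the point mass at $p(z)$. For $u\in X_0$ and $x\in\CG_u$ put
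\[
m(x)=\frac1{2T}\int_{-T}^T\!\int m_{(u,t,\xi)}(x)\,d\xi\,dt,\qquad
b(u)=\frac1{2T}\int_{-T}^T\!\int 1_{\mathrm{bad}}(u,t,\xi)\,d\xi\,dt .
\]
Over $X\setminus X_0$, let $m=1_X$ and $b=0$. Then $m$ is a Borel mean. Since $e^t\ge e^{-T}$ on $W_0$, we have $\int b\,d\mu\le\delta e^{2T}$.

Let $\gamma\in K\cap\CG|_{X_0}$ and write $z=(s(\gamma),t,\xi)$. Then $m(x\gamma)$ is the average of $m_z(x\gamma)$ over $\xi$ and $|t|\le T$, while $m(x)$ is the average of $m_{\gamma z}(x)$ over $\xi$ and $|t-D(\gamma)|\le T$. The two intervals differ by a set of length at most $2|D(\gamma)|$. On their intersection, \eqref{eq:same} gives $m_{\gamma z}(x)=m_z(x\gamma)$ for all $x$, unless $z$ or $\gamma z$ is bad. Hence
\[
\Delta_m(\gamma)\le\min\{2,|D(\gamma)|/T\}+2b(s(\gamma))+2b(r(\gamma)).
\]
By the choice of $T$ and \eqref{eq:delta}, we get $\int\Delta_m\,d\nu<\eps$. This contradicts Lemma~\ref{lem:criterion}. Thus $0<\eta(Z_0)<\infty$, and it remains to normalize $\eta|_{Z_0}$.
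\end{proof}

\section{Minimal pieces}\label{sec:minimal}

The Model Lemma turns Theorem~\ref{thm:expansion} into a piece with an invariant measure. That measure need not live on a minimal subset, so minimality has to be built in. We shrink $Z_0$ until every local pattern recurs within a bounded set of arrows. Shrinking creates new patterns. To keep them under control, we remove only whole classes of finite equivalence relations, and we place a copy of each pattern, with its whole neighborhood, inside every class.

\begin{thm}\label{thm:minimal}
Let $\CG$ be a second countable \'{e}tale groupoid that is not topologically amenable. Then $\CG$ has a Cantor piece that has an invariant probability measure and is not almost finite.
\end{thm}

\begin{proof}
Take $Z_0$, $K$ and $\delta$ from Theorem~\ref{thm:expansion}, and let $\CR$ be the orbit relation restricted to $Z_0$. It is a countable Borel equivalence relation with an invariant probability measure, so it has an ergodic one, which we call $\eta$. Its classes are infinite by \eqref{eq:expansion}, so $\eta$ has no atoms. We use standard facts on such relations from \cite{KM}. Fix a metric on $X$ and fix $\eps>0$ with
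\begin{equation}\label{eq:eps}
\eps\deg K<\tfrac{\delta}{2}(1-\eps).
\end{equation}

\emph{Step 1: the inductive construction.} We construct Borel sets $Z_0\supseteq Z_1\supseteq\cdots$, finite Borel equivalence relations $\CR_k\subseteq\CR$ on $Z_k$, and finite sets $\CS_0\subseteq\CS_1\subseteq\cdots$ of moves in $Z_0$, closed under inverses. We start with the equality relation $\CR_0$ and the set $\CS_0$ of $K$-moves. We require:
\begin{enumerate}[label=(\alph*)]
\item $\eta(Z_k\setminus Z_{k+1})<2^{-k-1}\eps$, and each $\CR_{k+1}$-class is a union of $\CR_k$-classes;
\item any two $\CR_k$-equivalent points are related by a move in $\CS_k$.
\end{enumerate}

Suppose that stage $k$ has been constructed. Choose a finite Borel partition $\CP_k$ of $Z_0$ that refines the earlier ones, separates all words of length at most $k$ in $\CS_k$, and has atoms whose images under $p$ have diameter less than $2^{-k}$. Let $N_k(z)$ be the finite set of points $wz$, where $w$ is a word of length at most $k$ in $\CS_k$.

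For $z\in S\subseteq Z_0$, the \emph{$k$-pattern of $z$ in $S$} records, for each such word $w$, whether $w$ can be applied to $z$ without leaving $S$ at any step, and if so, which atom of $\CP_k$ contains $wz$. There are finitely many $k$-patterns. The $k$-pattern of $z$ depends on $S$ only through $S\cap N_k(z)$, and it determines the $n$-pattern for $n\le k$. Let $Q_1,\dots,Q_a$ be the $k$-patterns that occur in $Z_k$ with positive measure. Our last requirement is:
\begin{enumerate}[label=(\alph*),resume]
\item for each $i$, every $\CR_{k+1}$-class contains a point $z$ whose $k$-pattern in $Z_k$ is $Q_i$, together with all of $N_k(z)\cap Z_k$.
\end{enumerate}

To arrange this, for $z\in Z_k$ let $\widehat N(z)$ be the $\CR_k$-saturation of $N_k(z)\cap Z_k$. Join distinct points $z,z'$ when $\widehat N(z)$ meets $\widehat N(z')$. By (b) this is a Borel graph of bounded degree, so it has a finite Borel coloring. We may therefore choose, one after another, independent sets $V_1,\dots,V_a$ of small positive measure such that $V_i$ consists of points with pattern $Q_i$ and contains no neighbor of the earlier sets. After shrinking, they have equal measure. By ergodicity, after removing null sets, there are Borel bijections $\psi_i\colon V_1\to V_i$ with graphs in $\CR$. The sets
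\[
C(v)=\bigcup_{i=1}^a\widehat N(\psi_i(v))\qquad(v\in V_1)
\]
are pairwise disjoint finite unions of $\CR_k$-classes.

Almost every $\CR$-class meets $V_1$. So we can attach, in a Borel way, almost every remaining $\CR_k$-class to one of the sets $C(v)$ in its $\CR$-class. Almost all of the enlarged sets are finite, since the integral of their cardinality over $V_1$ is at most $1$.

Take a control set $K'$, and keep those enlarged sets in which any two points are related by an arrow in $K'$. Let $Z_{k+1}$ be their union, let them be the classes of $\CR_{k+1}$, and add the $K'$-moves to $\CS_k$ to obtain $\CS_{k+1}$. If $K'$ is large enough, then (a), (b) and (c) hold.

\emph{Step 2: the piece.} Let $Z_\infty=\bigcap_kZ_k$. By (a), it has measure greater than $1-\eps$ and is a union of $\CR_k$-classes for each $k$. Let $\CS$ consist of the moves $\sigma\in\bigcup_k\CS_k$, restricted to $Z_\infty\cap\sigma^{-1}(Z_\infty)$. Let $\FB$ consist of the subsets of $Z_\infty$ whose membership is determined by the $k$-pattern in $Z_\infty$ for some $k$, taken modulo null sets.

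The algebra $\FB$ is countable. It is invariant under $\CS$, because for $\sigma\in\CS$ a sufficiently high pattern of $z$ determines whether $\sigma z$ is defined, and determines the $k$-pattern of $\sigma z$. It contains the restrictions of the partitions $\CP_k$. Hence Lemma~\ref{lem:model}, applied to $Z_\infty$, gives a second countable principal ample piece $\CH$ with an invariant probability measure. Let $Y$ be its unit space.

\emph{Step 3: $\CH$ is minimal.} Let $A$ be the set of points with a given $n$-pattern $Q$ in $Z_\infty$, and suppose that $\eta(A)>0$. For each $z\in A$ we have $Z_k\cap N_n(z)=Z_\infty\cap N_n(z)$ for all large $k$. So for some $k\ge n$, the $n$-pattern $Q$ occurs in $Z_k$ with positive measure. It is then determined by one of the $k$-patterns $Q_i$ of stage $k$.

Consider an $\CR_{k+1}$-class contained in $Z_\infty$, and let $z$ be the point of this class given by (c). Since $N_k(z)\cap Z_k$ lies in the class, it equals $N_k(z)\cap Z_\infty$. Thus the $k$-pattern of $z$ in $Z_\infty$ is again $Q_i$, and so $z\in A$. By (b), finitely many translates of $A$ under $\CS$ cover $Z_\infty$. Every nonempty open subset of $Y$ contains a set such as $A$, so $\CH$ is minimal.

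\emph{Step 4: $\CH$ is not almost finite.} Since $\FB$ and $\CS$ are countable, almost every $z\in Z_\infty$ determines a point $q(z)\in Y$, and $q(wz)=wq(z)$ for all words $w$. By Lemma~\ref{lem:model}(2), the map $[w]q(z)\mapsto wz$ is a well defined injection of $\CH_{q(z)}$ into $Z_\infty$, for almost every $z$.

Let $L$ be the union of the bisections $[\sigma]$ coming from the $K$-moves. Suppose that $\CE\supseteq Y$ is a compact open principal subgroupoid with $|L\CE y|<(1+\delta/2)|\CE y|$ for all $y$. The images of the sets $\CE q(z)$ are then the classes of a finite Borel subrelation of $\CR$ on a conull subset of $Z_\infty$. Each class $F$ satisfies $|KF\cap Z_\infty|<(1+\delta/2)|F|$. Comparing with \eqref{eq:expansion}, we obtain
\[
|KF\cap(Z_0\setminus Z_\infty)|>\tfrac\delta2|F| .
\]
So the function $d(z)=|Kz\cap(Z_0\setminus Z_\infty)|$ has average greater than $\delta/2$ on each class. Invariance of $\eta$ now gives
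\[
\tfrac\delta2(1-\eps)\le\int_{Z_\infty}d(z)\,d\eta(z)\le\deg K\cdot\eta(Z_0\setminus Z_\infty)\le\eps\deg K,
\]
which contradicts \eqref{eq:eps}.

Finally, a principal groupoid with finitely many units is almost finite, so $Y$ is infinite. By minimality it has no isolated points, and so it is a Cantor set.
\end{proof}

\section{Fiberwise amenability and topological amenability}\label{sec:main}

\subsection{The two characterizations}

\begin{thm}\label{thm:A}
A $\sigma$-compact \'{e}tale groupoid $\CG$ is topologically amenable if and only if every piece of $\CG$ with an invariant probability measure is fiberwise amenable.
\end{thm}

\begin{proof}
The ``only if'' direction combines Propositions~\ref{prop:hereditary} and~\ref{prop:namioka}.

Conversely, suppose that $\CG$ is not topologically amenable, and take $Z_0$, $K$ and $\delta$ from Theorem~\ref{thm:expansion}. Apply Lemma~\ref{lem:model} to the $K$-moves and the algebra of all measurable subsets of $Z_0$. We obtain a principal ample piece $\CH$ with an invariant probability measure. Let $L$ be the control set formed by the bisections $[\sigma]$ of the $K$-moves.

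Let $F=\{[w_1]y,\dots,[w_n]y\}$ be a nonempty finite subset of a source fiber of $\CH$. Consider the finitely many words $w_i$ and $\sigma w_i$. Which of them are defined at $y'$, and which of them give the same arrow at $y'$, is constant for $y'$ in a clopen neighborhood of $y$. By Lemma~\ref{lem:model}(2), the same words are defined and the same ones agree at almost every point $z$ of the corresponding non-null subset of $Z_0$. For such $z$, the set $F'=\{w_1z,\dots,w_nz\}$ satisfies $|F'|=|F|$ and $|KF'\cap Z_0|=|LF|$. By \eqref{eq:expansion}, $|LF|>(1+\delta)|F|$. Thus $\CH$ is not fiberwise amenable.
\end{proof}

\begin{thm}\label{thm:B}
A second countable \'{e}tale groupoid $\CG$ is topologically amenable if and only if every Cantor piece of $\CG$ is almost finite or purely infinite.
\end{thm}

\begin{proof}
If $\CG$ is topologically amenable, then so is each Cantor piece, by Proposition~\ref{prop:hereditary}, and Theorem~\ref{thm:ET} applies. If it is not, then the piece given by Theorem~\ref{thm:minimal} is not almost finite. It has an invariant probability measure, so it is not purely infinite either.
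\end{proof}

\begin{rem}
The piece in the proof of Theorem~\ref{thm:A} need not be minimal, and passing from $Z_0$ to $Z_\infty$ in Theorem~\ref{thm:minimal} may destroy the inequality \eqref{eq:expansion}. We do not know whether Theorem~\ref{thm:A} remains true when only minimal pieces are tested.
\end{rem}

\subsection{Fiberwise supramenable groupoids}

\begin{thm}\label{thm:C}
Every fiberwise supramenable \'{e}tale groupoid is topologically amenable.
\end{thm}

\begin{proof}
First let $\CG$ be $\sigma$-compact and not topologically amenable. Take $Z_0$, $K$ and $\delta$ from Theorem~\ref{thm:expansion}, and pick $z\in Z_0$. Since the action is free, the nonempty set $E=\{x\in\CG_{p(z)}:xz\in Z_0\}$ satisfies $|KF\cap E|>(1+\delta)|F|$ for all nonempty finite $F\subseteq E$. So $\CG$ is not fiberwise supramenable.

Now let $\CG$ be any fiberwise supramenable \'{e}tale groupoid, and let $K$ be a control set. Choose a symmetric $\sigma$-compact open neighborhood of $K$. It generates an open $\sigma$-compact subgroupoid $\CG'$, which is fiberwise supramenable and hence topologically amenable. A mean in $C_c(\CG')$, extended by zero, is a mean in $C_c(\CG)$ with the same defect on $K$.
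\end{proof}

A \emph{binary tree} in a metric space is an injective family $(x_v)$, indexed by the finite words $v$ in $\{0,1\}$, such that the distances $d(x_v,x_{vi})$ are bounded. The fibers of a $\sigma$-compact \'{e}tale groupoid carry a uniformly locally finite metric, unique up to coarse equivalence \cite[Theorem~A and Section~4]{MW}. For this metric, boundedness means that $x_{vi}\in Kx_v$ for all $v$ and $i$, with a single control set $K$.

\begin{lem}\label{lem:hall}
Let $E$ be a nonempty subset of a locally finite metric space. Suppose that there are $R,\eps>0$ with $|\bar B(F,R)\cap E|\ge(1+\eps)|F|$ for all finite $F\subseteq E$. Then $E$ contains a binary tree.
\end{lem}

\begin{proof}
Iterating the inequality, we may assume that $\eps=2$. Hall's marriage theorem gives injections $f_0,f_1,f_2\colon E\to E$ that have disjoint ranges and move points by at most $R$. Choose $x_\varnothing\in f_2(E)$ and put $x_{vi}=f_i(x_v)$ for $i=0,1$. The word $v$ can be recovered from $x_v$ by undoing $f_0$ and $f_1$ until $f_2(E)$ is reached, so the family is injective.
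\end{proof}

\begin{thm}\label{thm:D}
For a $\sigma$-compact \'{e}tale groupoid $\CG$, the following are equivalent.
\begin{enumerate}
\item $\CG$ is fiberwise supramenable.
\item Every piece of $\CG$ is fiberwise amenable.
\item Every piece of $\CG$ has an invariant probability measure.
\item No source fiber of $\CG$ contains a binary tree.
\end{enumerate}
If $\CG$ is second countable, they are also equivalent to:
\begin{enumerate}[resume]
\item Every Cantor piece of $\CG$ is almost finite.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\pi\colon\CH\to\CG$ be a piece, let $L$ be a control set in $\CH$ and let $y\in\CH^{(0)}$. Apply (1) to $E=\pi(\CH_y)$ and $K=\pi(L)\cup X$. The resulting set has the form $\pi(F)$ with $F\subseteq\CH_y$, and $\pi$ maps $LF$ injectively into $K\pi(F)\cap E$. So $|LF|\le(1+\eps)|F|$.

(2)$\Rightarrow$(3) is Theorem~\ref{thm:MW}, and (4)$\Rightarrow$(1) is Lemma~\ref{lem:hall}.

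(3)$\Rightarrow$(4). Suppose that $Z_0\subseteq\CG_u$ is a binary tree. The countable set $Z=\CG_u$ carries a labeled action by left multiplication, with $p=r$, and moves preserve counting measure. Each of the two maps $x_v\mapsto x_{vi}$ is a finite disjoint union of moves in $Z_0$. Apply Lemma~\ref{lem:model} to these moves, their inverses, and the algebra of all subsets of $Z_0$. The resulting piece $\CH$ has two compact open bisections with source $\CH^{(0)}$ and disjoint ranges. So it has no invariant probability measure.

Now let $\CG$ be second countable.

(1)$\Rightarrow$(5). A Cantor piece is topologically amenable by Theorem~\ref{thm:C} and Proposition~\ref{prop:hereditary}. It has an invariant probability measure by (3), so it is almost finite by Theorem~\ref{thm:ET}.

(5)$\Rightarrow$(4). Repeat the proof of (3)$\Rightarrow$(4) with a countable algebra $\FB$. Generate it, under Boolean operations and the moves, from a separating partition for each word and from finite partitions whose atoms have arbitrarily small images under $p$. Then $\CH$ is principal and second countable. Restrict it to a minimal closed invariant set $Y$. The restriction is a piece with no invariant probability measure. Hence it is not almost finite and $Y$ is infinite, so it is a Cantor piece violating (5).
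\end{proof}

\subsection{Consequences and an example}

\begin{cor}\label{cor:coarse}
Let $\CG$ be a $\sigma$-compact \'{e}tale groupoid. Suppose that each source fiber embeds coarsely into some locally finite metric space without binary trees, for instance a countable supramenable group with a proper invariant metric. Then $\CG$ is topologically amenable.
\end{cor}

\begin{proof}
Supramenable groups contain no binary trees \cite{KMR}. By Theorems~\ref{thm:C} and~\ref{thm:D}, it suffices to show that no fiber of $\CG$ contains one. Suppose that one does, and let $E$ be the image of the tree under the embedding. The embedding is at most $M$-to-one for some $M$, and it sends adjacent vertices to points at distance at most some $R$. Given a finite set $F\subseteq E$, choose one preimage in the tree of each of its points. These preimages have $2^n|F|$ descendants in the $n$-th generation, so $|\bar B(F,nR)\cap E|\ge2^n|F|/M$. For large $n$, Lemma~\ref{lem:hall} gives a binary tree in $E$, which is a contradiction.
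\end{proof}

\begin{cor}\label{cor:classifiable}
Let $\CG$ be a fiberwise supramenable \'{e}tale groupoid. Then $C^*(\CG)=C^*_r(\CG)$, and this algebra is nuclear. If $\CG$ is also minimal, principal and second countable and $X$ is a Cantor set, then $\CG$ is almost finite, and $C^*_r(\CG)$ is simple, separable, nuclear and $\mathcal{Z}$-stable and satisfies the UCT.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:C} and \cite[Section~5.6]{BO}. In the second case $\CG$ is a Cantor piece of itself, so it is almost finite by Theorem~\ref{thm:D}. The algebra of a minimal principal \'{e}tale groupoid is simple. For second countable topologically amenable groupoids the UCT holds by \cite{Tu}, and for those that are also minimal and almost finite, $\mathcal{Z}$-stability holds by \cite{MW2}.
\end{proof}

We close by checking that Theorem~\ref{thm:C} covers groupoids of exponential growth, to which the growth criterion of \cite{AB} does not apply.

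\begin{example}
Call $[4^ja,4^ja+j)$, for integers $a,j\ge1$, a \emph{band of width $j$}. Let $T$ be the rooted tree in which a vertex has one child if its level lies in a band, and two children otherwise. At most $\sum_j jn/4^j=4n/9$ of the first $n$ levels lie in bands, so $T$ has exponential growth.

Fix $R,\eps>0$ and take $j$ large. Let $x\in E\subseteq T$, and consider the points that can be reached from $x$ inside $E$ by steps of length at most $R$. If they cross no band of width $j$, then they form a finite set $F$ with $\bar B(F,R)\cap E=F$. Otherwise they run along a nonbranching path through such a band. The points of $E$ on this path then form a set $F$ with at least $j/R-2$ elements, and $\bar B(F,R)\setminus F$ contains a number of points of $E$ that is bounded in terms of $R$ alone. In both cases we find a nonempty $F\subseteq E$, within a distance of $x$ that depends only on $R$ and $\eps$, with $|\bar B(F,R)\cap E|\le(1+\eps)|F|$.

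Every ball in a fiber of the coarse groupoid of $T$ is isometric to a ball in $T$. So this groupoid is fiberwise supramenable and has exponential growth.
\end{example}

\end{document}
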